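# A short construction of the graph TQFT for Heegaard Floer homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that Zemke's maps for ribbon graph cobordisms are well defined on $CF^-$ and satisfy the composition law and the normalization axiom. We puncture the cobordism at the vertices of the graph and read the edges as one word in a Clifford algebra. The main curve count is reduced, by a Blaschke product, to the Floer homology of a circle. The formulas for moving a basepoint then follow from naturality.

## 1. Introduction

Ozsváth and Szabó assign a chain complex $CF^-(Y,\mathbf w,\mathfrak s)$ over $\mathbb F_2[U]$ to a closed 3-manifold with basepoints $\mathbf w$ and a $\mathrm{Spin}^c$ structure $\mathfrak s$ [OS04, OS08]. They assign a map to a connected cobordism between connected 3-manifolds, once a path joining the basepoints is chosen [OS06]. Zemke replaced the path by a ribbon graph, so that the ends may be disconnected or empty and the number of basepoints may change [Zem26]. We give a simpler proof of his theorem.

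### 1.1. The graph TQFT

The following results are Zemke's, and we keep his lettering.

**Theorem A.** *A ribbon graph cobordism $(W,\Gamma)\colon(Y_0,\mathbf w_0)\to(Y_1,\mathbf w_1)$ and a structure $\mathfrak s\in\mathrm{Spin}^c(W)$ determine chain maps*
$$F^A_{W,\Gamma,\mathfrak s},\ F^B_{W,\Gamma,\mathfrak s}\colon CF^-(Y_0,\mathbf w_0,\mathfrak s|_{Y_0})\to CF^-(Y_1,\mathbf w_1,\mathfrak s|_{Y_1}),$$
*up to $\mathbb F_2[U]$-equivariant chain homotopy. They are natural under diffeomorphisms of $(W,\Gamma)$ and unchanged by homotopies of $\Gamma$ relative to the boundary. They agree with the maps of [Zem26], whatever choices are made in that construction.*

**Theorem B.** *If $\Gamma$ is a union of paths from $Y_0$ to $Y_1$, then $F^A\simeq F^B$. For the mapping cylinder of a diffeomorphism $f$ of $(Y,\mathbf w)$, this map is $f_*$. For a single path, it is the map of Ozsváth and Szabó.*

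**Theorem C.** *If $(W,\Gamma)=(W_2,\Gamma_2)\circ(W_1,\Gamma_1)$, then the maps of either type satisfy*
$$F_{W_2,\Gamma_2,\mathfrak s_2}\circ F_{W_1,\Gamma_1,\mathfrak s_1}\simeq\sum_{\mathfrak s|_{W_1}=\mathfrak s_1,\ \mathfrak s|_{W_2}=\mathfrak s_2}F_{W,\Gamma,\mathfrak s}.$$

We also prove the versions with several $U$ variables. The other flavors follow by taking tensor products.

### 1.2. The $\pi_1$-action

Let $A_\gamma$ be the action of a class in $H_1(Y)$, and let $\Phi_w$ be the derivative of the differential with respect to the variable of $w$.

**Theorem D.** *Moving $w\in\mathbf w$ around a loop $\gamma$ induces $\gamma_*\simeq\mathrm{id}+\Phi_wA_\gamma$. Moreover, $\Phi_w$ is the map for the product cobordism with the strand through $w$ broken.*

### 1.3. Outline of the construction

There are three simplifications.

First, we derive the maps for 1-handles, 3-handles and new basepoints from one statement about attaching a tube to a Heegaard surface. We prove it for strips and triangles together. After stretching the necks, one must count meromorphic functions with prescribed zeros and poles. Division by a Blaschke product removes these constraints. This replaces the degenerations of matched moduli spaces in [Zem26, §§6, 8].

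Second, we do not cut the graph into elementary pieces or flow it into a level set. Punctures at the vertices turn $W$ into a cobordism decorated only with paths, and the edges become relative homology classes. Invariance is then a short calculation in a Clifford algebra. This replaces the Cerf theory of graphs in [Zem26, §7], and it covers empty ends at the same time.

Third, we compute the basepoint moving map without counting further curves. Once an auxiliary basepoint is added, the complex splits into two summands, and naturality determines the map on each. This replaces the transition map computation of [Zem26, §14.1], which stretches necks that cross the attaching curves. An auxiliary basepoint also reduces handle cancellation to the case of $S^3$.

### 1.4. Earlier work

We assume none of the new results of [Zem26], but we owe many ideas to it. These include the operators $A_c$, $B_c$, $S_w^\pm$ and their relations, the handle maps, the use of punctures, and the method of differentiating in $U_w$. Proposition 5.2 and Lemma 5.3 each combine several of its statements, and their compactness arguments follow it and [OS08]. Zemke also observed that $S_w^+$ is a 0-handle followed by a 1-handle, which we take as the definition.

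The homology action is due to Ozsváth and Szabó, and a relative version to Ni [Ni14]. An analog of $\Phi_w$ appears in work of Sarkar [Sar15]. Lambert-Cole [LC17] used Clifford algebras for basepoint maps in link Floer homology. An auxiliary basepoint is used to compute the broken path map in [Zem21b]. Blaschke products are a familiar tool in toric Floer theory [CO06].

For the hat flavor, Zemke obtained graph maps from Juhász's sutured TQFT and the contact gluing map [Zem21a]. For the minus flavor, the graph maps can be recovered from his link TQFT [Zem19], which itself builds on [Zem26]. Alishahi and Eftekhary constructed related maps for tangle cobordisms [AE20].

### 1.5. Outline of the paper

Sections 2 and 3 contain the definitions and the background that we quote. Sections 4–6 construct the relative homology, handle and free-stabilization maps. Sections 7 and 8 define the cobordism maps and prove invariance. Section 9 proves Theorem C. Section 10 proves Theorems B and D and identifies our maps with Zemke's.

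## 2. Categorical preliminaries

Manifolds are smooth, compact and oriented. Fix a polynomial ring $R$ over $\mathbb F_2$, and call its variables *colors*. The introduction concerns $R=\mathbb F_2[U]$. A *multi-pointed 3-manifold* $(Y,\mathbf w)$ is closed, possibly empty, and has a basepoint in every component. Each basepoint $w$ has a color $U_w$.

### 2.1. Cobordisms

A *ribbon graph cobordism* is a cobordism $W$ from $Y_0$ to $Y_1$ containing a finite graph $\Gamma$ with no isolated vertices. The graph meets every component of $W$, and it meets $Y_i$ in the univalent vertices $\mathbf w_i$. The edges at each vertex are cyclically ordered. Each component of $\Gamma$ has a color, which its basepoints share. In a *path cobordism* $(W,P)$, the graph $P$ consists of arcs from $Y_0$ to $Y_1$.

Trivialize a tubular neighborhood of $P$. Its complement is a special cobordism in Juhász's sense, and Cerf theory gives the following [Juh16, Theorem 8.9], [Juh18, §2].

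**(K)** Relative to this neighborhood, $W$ has a *Kirby decomposition*: a sequence of 1-handles, then 2-handles along a framed link, then a sequence of 3-handles. Any two are related by isotopies, exchanges of disjoint 1-handles or of disjoint 3-handles, slides of 2-handles, and births and deaths of canceling 1/2 and 2/3 pairs.

### 2.2. Clifford algebras

Let $V$ be a finite disjoint union of colored points or arcs in a manifold $X$. For $c\in H_1(X,V;\mathbb Z)$, let $\partial_vc$ be the coefficient of the component $v$ in $\partial c$. Call $c$ *balanced* if $\sum_v(\partial_vc)U_v=0$ in $R$.

Let $\mathrm{Cl}(X,V)$ be the $R$-algebra generated by the additive group of balanced classes, subject to
$$c^2=\sum_v\binom{\partial_vc}{2}U_v.\tag{2.1}$$
Applying this to $c+c'$ gives
$$cc'+c'c=\sum_v(\partial_vc)(\partial_vc')U_v.\tag{2.2}$$
Thus an arc with two distinct ends of color $U$ has square $U$. Two such arcs commute if they share no end, and have commutator $U$ if they share one. Orientations are irrelevant because the characteristic is 2.

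## 3. Heegaard Floer homology

We use Lipshitz's cylindrical setting [Lip06], with curves in $\Sigma\times\Delta$ for $\Delta$ a strip or a triangle. Write $C(\mathcal H)$ or $C(Y,\mathbf w)$ for the minus complex over $R$, suppressing the $\mathrm{Spin}^c$ structure. The symbol $\simeq$ means $R$-linear chain homotopy.

Disjoint unions give tensor products over $R$, and $C(\emptyset)=R$. The diagram $(S^2,w)$ with no curves gives $C(S^3,w)=R$, whose only automorphism is the identity. We may therefore add or discard singly pointed 3-spheres without changing the complex.

Periodic domains are allowed to cover basepoints. We call a diagram or triple *admissible* if every nonzero, nonnegative sum of doubly periodic domains has positive Maslov index. This is the multi-pointed form of strong admissibility [OS04, AE15]. It can be arranged by winding. It leaves finitely many nonnegative classes with a given index and $\mathrm{Spin}^c$ structure. All diagrams and triples will be admissible.

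We quote four groups of foundational results, on which [Zem26] also relies.

**(H1) Curves** [Lip06], [OS08, §5]. The differential counts curves of index $\mu_0=1$ modulo translation. Continuation and triangle maps count curves of index $\mu_0=0$. We call all of these curves *rigid*.

For generic $J$, a nonconstant level with translation-invariant $J$ has positive index. Closed components and boundary degenerations have index at least 2. So a broken curve of index at most $\mu_0$ is, apart from constant components, one embedded rigid curve. The only exception is the zero class in the case of the differential.

The boundary degenerations of index 2 are the components of $\Sigma\setminus\boldsymbol\alpha$ and $\Sigma\setminus\boldsymbol\beta$. On a component of $\Sigma$ with several basepoints, each has odd count. With one basepoint, the $\alpha$ and $\beta$ counts agree.

**(H2) Naturality** [OS04, OS08, Lip06, JTZ21]. The complexes of the embedded diagrams of $(Y,\mathbf w)$ form a transitive system up to homotopy. Diffeomorphisms act on it, and those isotopic to the identity relative to $\mathbf w$ act trivially. The transition maps are composites of:

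- continuation maps;
- triangle maps which change one system of curves, with the top-degree class $\Theta$ as the other input;
- tautological maps for ambient isotopies;
- stabilization maps, which for a long neck identify the generators and identify the curve counts class by class.

Any two Heegaard surfaces become isotopic relative to $\mathbf w$ after stabilization.

**(H3) 2-handles** [OS06, Theorem 4.4, Proposition 4.9, Lemma 4.14]. A triple subordinate to a framed link $L\subset Y\setminus\mathbf w$ defines a triangle map
$$F_{L,\mathfrak s}=F_{\alpha\beta\beta',\mathfrak s}(-,\Theta)\colon C(Y,\mathbf w)\to C(Y(L),\mathbf w).$$
It is independent of the triple and invariant under handleslides. For disjoint links, $F_{L_2,\mathfrak s_2}F_{L_1,\mathfrak s_1}\simeq\sum F_{L_1\cup L_2,\mathfrak s}$, summed over the $\mathfrak s$ that restrict to $\mathfrak s_1$ and $\mathfrak s_2$.

The proofs in [OS06] have one basepoint. They use associativity and stabilization invariance of triangle maps, where further basepoints only add weights. The moves between triples with several basepoints are in [Juh16, §6].

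**(H4) Necks** [Lip06, Propositions 12.4 and A.2], [OS08, Theorem 5.1], [JTZ21, §9.3]. Let $Z\subset\Sigma$ be a finite set away from the curves and basepoints, and let $J$ be split near $Z$. The *divisor* of a curve $u$ records, for each $p\in Z$, the points of $\Delta$ over which $u$ meets $\{p\}\times\Delta$.

Let $\mathcal H'$ be obtained by modifying $\mathcal H$ in small discs about $Z$, so that a class $\phi'$ on $\mathcal H'$ induces a class $\phi$ on $\mathcal H$. We say that structures $J_i$ for $\mathcal H'$ *pinch to* $J$ if they converge to $J$ outside discs shrinking to $Z$.

(a) If $\phi'$ has $J_i$-holomorphic representatives, a subsequence converges over $\Sigma\setminus Z$ to a broken $J$-curve in the class $\phi$.

(b) Suppose that $\mathcal H'$ joins $\mathcal H$ to a second diagram, with a fixed almost complex structure, by necks of growing length. Then the limit has a part on each diagram, and the two divisors agree. Conversely, take a transversely cut out rigid pair of embedded curves with a common divisor of distinct points. For long necks, exactly one curve lies near this pair.

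(c) For generic $J$, the divisors of the rigid curves consist of distinct points. They are regular values of any prescribed countable family of smooth maps, taken to be translation-equivariant in the case of the differential.

The references treat one neck. Their arguments are local to the neck and apply equally to several.

## 4. Relative homology action

Let $c$ be an integral 1-chain on $\Sigma$, in general position, with boundary in $\mathbf w$. Let $a(c,\phi)$ be its intersection number with the part of $\partial\phi$ on $\boldsymbol\alpha$. Choose the sign so that the component of $\Sigma\setminus\boldsymbol\alpha$ containing $w$ has $a=\partial_wc$. The map $A_c$ counts the same curves as $\partial$, with the extra weight $a(c,\phi)$. Define $B_c$ in the same way using $\boldsymbol\beta$.

To define $\Phi_w$, give the basepoints distinct variables, differentiate the matrix of $\partial$ in $U_w$, and then substitute the colors. Differentiating $\partial f=f\partial$ shows that $\Phi_w$ commutes up to homotopy with every chain map $f$ that is defined for distinct variables. The multiplicity of $\phi$ changes along $c$ by a total of $\sum_w(\partial_wc)n_w(\phi)$, so
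$$A_c+B_c=\sum_w(\partial_wc)\,U_w\Phi_w.\tag{4.1}$$

**Proposition 4.1.** *The maps $A_c$ define an action $x\mapsto A_x$ of $\mathrm{Cl}(Y,\mathbf w)$ on $C(Y,\mathbf w)$, up to homotopy. They commute with the transition maps, and with $F_L$ when $c$ is disjoint from $L$. The same holds for $B_c$.*

*Proof.* Let $\partial_T$ be the differential with each curve weighted by $T^{a(c,\phi)}$. This weight is multiplicative under concatenation. Counting the ends of index 2 moduli spaces with (H1) gives
$$\partial_T^2=\sum_wU_w\,(T^{\partial_wc}+1).$$
Put $T=1+\epsilon$ and expand $\partial_T=\partial+\epsilon A_c+\epsilon^2H+\cdots$. The coefficients of $\epsilon$ and $\epsilon^2$ are
$$[\partial,A_c]=\sum_w(\partial_wc)U_w,\qquad A_c^2+[\partial,H]=\sum_w\binom{\partial_wc}{2}U_w.\tag{4.2}$$
So for balanced $c$, the map $A_c$ is a chain map satisfying (2.1). It is clearly additive in $c$.

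The map $H_1(\Sigma,\mathbf w)\to H_1(Y,\mathbf w)$ is onto, and the attaching curves span its kernel. For a parallel copy $c$ of an attaching curve, one of $A_c$ and $B_c$ vanishes, so both do by (4.1). If $c$ bounds a 2-chain $S$, let $n_S(\mathbf x)$ be the total multiplicity of $S$ at the points of $\mathbf x$. Then $a(c,\phi)\equiv n_S(\mathbf x)+n_S(\mathbf y)$ modulo 2 for $\phi\in\pi_2(\mathbf x,\mathbf y)$. Hence $A_c$ is the commutator of $\partial$ with $\mathbf x\mapsto n_S(\mathbf x)\mathbf x$. Up to homotopy, $A_c$ therefore depends only on the class of $c$ in $H_1(Y,\mathbf w)$.

Let $f$ be a continuation map or a triangle map $F_{\alpha\beta\beta'}(-,\Theta)$. Let $f_c$ be the same count weighted by $a(c,-)$. The ends of the index 1 moduli spaces give $[A_c,f]=[\partial,f_c]$. By (4.1), $B_c$ also commutes with $f$ up to homotopy. For triangle maps that change $\boldsymbol\alpha$, exchange the roles of $A$ and $B$. For a stabilization, choose $c$ away from the neck and use (H2). Isotopies are tautological. Finally, on a triple subordinate to $L$, every class in $H_1(Y\setminus L,\mathbf w)$ is represented on $\Sigma$, so the triangle argument covers $F_L$. ∎

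From now on we discuss $A$. Every argument applies unchanged to $B$.

## 5. 1- and 3-handles

### 5.1. Attaching a tube

For $a\in\mathbb C$, set
$$\gamma_a=\{\zeta\in\mathbb C^*:\ \log|\zeta|=\mathrm{Re}(a\zeta/|\zeta|)\}.$$
Under $\mathbb C^*\cong T^*S^1$, this is the graph of an exact 1-form. For $a\ne b$, the circles $\gamma_a$ and $\gamma_b$ meet transversely in two points $\theta^+$ and $\theta^-$, of degrees $0$ and $-1$. There are two bigons from $\theta^+$ to $\theta^-$.

Their Floer complex $\Lambda=\mathbb F_2\langle\theta^+,\theta^-\rangle$ in $\mathbb C^*$ thus has zero differential. The triangle product is that of the cohomology of a circle: $\theta^+$ is the unit and $(\theta^-)^2=0$.

Let $\mathcal H$ be a diagram or triple, possibly disconnected. Choose $p,q\in\Sigma$ away from the curves and basepoints. Form $\widehat{\mathcal H}$ by joining $p$ and $q$ by necks to the points $0$ and $\infty$ of $\mathbb{CP}^1$. Add a circle $\gamma_{a_j}$ to the $j$th system of curves. The $a_j$ are distinct, and for a triple they are not collinear.

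A class on $\widehat{\mathcal H}$ has the form $\phi\#\phi_0$, with $\phi_0$ on $\mathbb{CP}^1$. Let $\delta$ be the sum of the degrees of the inputs of $\phi_0$, minus the degree of its output. Then
$$\mu(\phi_0)=\delta+2n_0(\phi_0)+2n_\infty(\phi_0),\qquad \mu(\phi\#\phi_0)=\mu(\phi)+\delta.\tag{5.1}$$
The first formula is the usual grading formula for classes supported in $\mathbb C^*$. Any other class differs from one of these by multiples of the two discs bounded by one of the circles, and each disc has index 2. The second formula follows because each neck lowers the Euler measure by twice its multiplicity.

By (5.1), $\widehat{\mathcal H}$ is admissible: the only periodic domains left to check are supported in the tube, and these have signed area zero by exactness.

On either side of a 0-surgery, a $\mathrm{Spin}^c$ structure is determined by its restriction to the complement of the surgery region. The same holds for a 0-surgery times an interval in a 2-handle cobordism. On this complement, $\phi$ and $\phi\#\phi_0$ define the same structure. The counts below therefore respect $\mathrm{Spin}^c$ structures.

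### 5.2. Counting curves

A *meromorphic polygon* is a holomorphic map $v\colon\Delta\to\mathbb{CP}^1$ that takes the $j$th side to $\gamma_{a_j}$ and the corners to intersection points. Its divisor is the pair $\mathbf d=(\mathbf d_0,\mathbf d_\infty)$ of its zeros and poles.

These polygons are automatically regular [Sei08, §13a]. Those with fixed corners and $k$ zeros and poles in total form a manifold of dimension $\delta+2k$. Call $\mathbf d$ *generic* if its points are distinct and it is a regular value of the divisor map on each of these manifolds. No polygon with $\delta<0$ has a generic divisor.

**Lemma 5.1.** *Fix corners with $\delta=0$ and a generic divisor $\mathbf d$. The number of meromorphic polygons with these corners and this divisor is odd.*

*Proof.* Identify $\Delta$ with the unit disc minus two or three boundary points. Let $Q$ be a quotient of Blaschke products with zeros $\mathbf d_0$ and poles $\mathbf d_\infty$. Then $|Q|=1$ on the boundary. The substitution $h=v/Q$ identifies the polygons with divisor $\mathbf d$ with the holomorphic maps
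$$h\colon\Delta\to\mathbb C^*,\qquad h(z)\in\gamma_{a(z)}\ \text{ for } z\in\partial\Delta,$$
where $a(z)=a_jQ(z)$ on the $j$th side. It also identifies the linearized problems.

This is a Floer problem in $T^*S^1$ with moving exact boundary conditions. The maximum principle bounds $\log|h|$. Exactness bounds the energy and excludes bubbles. The index zero solutions therefore define a chain map $\Lambda\to\Lambda$ or $\Lambda\otimes\Lambda\to\Lambda$. By the usual cobordism argument, its homotopy class is unchanged when $a(z)$ is deformed through functions that are smooth on each closed side and have a nonzero jump at each corner. Since the differential of $\Lambda$ vanishes, the map itself is unchanged.

The space of such functions is connected, because the vanishing of a jump has real codimension 2. We may thus take $a(z)=a_j$. The map is then the identity for a strip and the product of $\Lambda$ for a triangle. In both cases, every coefficient with $\delta=0$ equals 1. ∎

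**Proposition 5.2.** *Let $J$ be generic and the necks long. Consider a differential, continuation map or triangle map on $\widehat{\mathcal H}$. Fix a class $\phi$, and corners in the tube, with $\delta\ge0$ and $\mu(\phi)+\delta=\mu_0$.*

1. *If $\delta>0$, the classes $\phi\#\phi_0$ contain no curves, except for the two bigons of the tube in the case of the differential.*
2. *If $\delta=0$, the classes $\phi\#\phi_0$ together contain as many rigid curves as $\phi$, modulo 2.*

*Proof.* Only finitely many classes are involved. Suppose that one of them is represented for arbitrarily long necks. By (H4), we obtain a broken limit in the class $\phi$.

If $\delta>0$, then $\mu(\phi)<\mu_0$. By (H1), we are counting the differential and $\phi=0$. A nonnegative class of index 1 supported in the tube is one of the two bigons, and each has one representative.

If $\delta=0$, the limit on $\Sigma$ is a rigid curve $u$, apart from constant components. Its divisor $\mathbf d$ is generic by (H4c). The limit on $\mathbb{CP}^1$ has the same divisor. It contains no closed fiber, since that would contribute the same point to $\mathbf d_0$ and $\mathbf d_\infty$. It contains no boundary degeneration, since that would meet $0$ or $\infty$ over $\partial\Delta$.

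So it consists of a meromorphic polygon $v$ with divisor $\mathbf d$, and possibly some nonconstant strips in $\mathbb C^*$. Such strips have positive index and would force $\delta(v)<0$, which is impossible.

There are no constant components either. Gluing $u$ to $v$ already gives an embedded surface in the class $\phi\#\phi_0$, and the class determines the Euler characteristic of such a surface [Lip06, §4]. Since $u$ and $v$ are embedded, a connected constant piece would be attached at only one point. By stability, it would lower the Euler characteristic.

By (H4b), the curves for long necks now correspond to the pairs $(u,v)$. By Lemma 5.1, each $u$ occurs in an odd number of pairs. ∎

### 5.3. Changing the almost complex structure

Let $\mathcal H'$ be obtained from a diagram $\mathcal H$ by attaching $k$ tubes and performing any number of stabilizations, all near a finite set $Z$. As modules, $C(\mathcal H')=C(\mathcal H)\otimes\Lambda^{\otimes k}$. A term of a map *raises degree* if it strictly increases the degree in $\Lambda^{\otimes k}$.

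**Lemma 5.3.** *Suppose that $J_i$ and $J_i'$ both pinch to a generic translation-invariant $J$. For large $i$, the continuation map between them is the identity plus terms that raise degree.*

*Proof.* Choose interpolating structures that also pinch to $J$. Consider one of the finitely many nonnegative classes of index zero, and suppose that it is represented for infinitely many $i$. Stabilization does not affect the index, so (5.1) gives $\mu(\phi)+\delta=0$, with $\delta$ summed over the tubes.

By (H4a) and (H1), either $\mu(\phi)>0$ or $\phi=0$. In the first case the term raises degree. In the second, the class is a nonnegative sum of bigons in the tubes, and it is zero because its index is zero. The zero classes contribute the identity. ∎

### 5.4. Definition and invariance of the maps

Let $\mathbb S\colon S^0\times D^3\to Y\setminus\mathbf w$ be a framed 0-sphere. A Heegaard surface is *adapted* to $\mathbb S$ if it meets the two balls in their cooriented equatorial discs. A diagram $\mathcal H$ is adapted if, in addition, its curves avoid these discs. Then $\widehat{\mathcal H}$ is a diagram for $Y(\mathbb S)$.

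The two bigons cancel. By Proposition 5.2, the differential of $\widehat{\mathcal H}$ is therefore $\partial\otimes1$ plus terms that raise degree. We obtain an exact sequence of complexes
$$0\to C(\mathcal H)\xrightarrow{F^1_{\mathbb S}}C(\widehat{\mathcal H})\xrightarrow{F^3_{\mathbb S}}C(\mathcal H)\to0.\tag{5.2}$$
The *1-handle map* $F^1_{\mathbb S}$ sends $\mathbf x$ to $\mathbf x\otimes\theta^+$. The *3-handle map* $F^3_{\mathbb S}$, for a handle attached along the belt sphere, takes the coefficient of $\theta^-$. The construction is symmetric in the two feet, via $\zeta\mapsto1/\zeta$.

We will use the following observation repeatedly.

**(∗)** If $\hat f$ is $f\otimes1$ plus terms that raise degree, then $\hat fF^1=F^1f$ and $F^3\hat f=fF^3$.

**Proposition 5.4.** *The maps $F^1_{\mathbb S}$ and $F^3_{\mathbb S}$ commute with transition maps. Hence they depend only on $\mathbb S$, and they are natural under diffeomorphisms.*

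*Proof.* Lemma 5.3 and (∗) give independence of the neck lengths. They also give compatibility with a stabilization, because both orders of stretching the necks pinch to the same $J$.

Proposition 5.2 and (∗) give compatibility with continuation maps. They do the same for triangle maps, including those that change the $a_j$, provided that $\Theta\otimes\theta^+$ is the top-degree class of the new diagram. This follows from the homology sequence of (5.2). Indeed, the homology of the quotient, which is shifted down by one, vanishes in degrees at least $\deg\Theta$. Isotopies that fix $\mathbb S$ are tautological.

It remains to connect two adapted diagrams by these moves. After stabilizing, there is an isotopy $f_t$ of $(Y,\mathbf w)$ with $f_1(\Sigma)=\Sigma'$. The path $f_t^{-1}\mathbb S$ begins and ends at framed spheres to which $\Sigma$ is adapted. On each component, the maps $\pi_1(\Sigma\setminus\text{finite set})\to\pi_1(Y)$ and $\pi_1SO(2)\to\pi_1SO(3)$ are onto. So this path is homotopic, relative to its ends, to a path $g_t\mathbb S$ with $g_t$ an isotopy of $(Y,\Sigma,\mathbf w)$.

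The isotopy $f_tg_t$ moves $\mathbb S$ around a contractible loop. By isotopy extension, it can be deformed to fix $\mathbb S$, still carrying $\Sigma$ to $\Sigma'$. The diagrams now share a surface, and triangle and continuation maps connect them. ∎

### 5.5. Further properties

**Proposition 5.5.**

1. *A 1- or 3-handle map commutes with the map for any disjoint handle attachment.*
2. *It commutes with $A_c$ if $c$ avoids the attaching sphere.*
3. *$F^3_{\mathbb S}A_cF^1_{\mathbb S}\simeq(c\cdot S)\,\mathrm{id}$, where $S\subset Y(\mathbb S)$ is the belt sphere.*

*Proof.* (1) Suppose first that both handles have index 1 or 3, and attach both tubes. The two composites are computed with different orders of stretching. By Lemma 5.3, the transition map $\Psi$ between these structures is the identity plus terms that raise degree. This has three consequences.

- $\Psi$ fixes $\mathbf x\otimes\theta^+\otimes\theta^+$, so two 1-handle maps commute.
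- $\Psi$ preserves the coefficient of $\theta^-\otimes\theta^-$, so two 3-handle maps commute.
- $\Psi$ fixes $\mathbf x\otimes\theta^+\otimes\theta^\pm$ modulo $C(\mathcal H)\otimes\theta^+\otimes\theta^+$. The 3-handle map of the second tube kills that submodule, so it commutes with the 1-handle map of the first.

For 2-handles, choose a triple subordinate to $L\subset Y$ and adapted to $\mathbb S$. Attaching the tube gives a triple subordinate to $L\subset Y(\mathbb S)$, with top class $\Theta\otimes\theta^+$. Apply Proposition 5.2 and (∗).

(2) Draw $c$ away from the tube. Then $a(c,\phi\#\phi_0)=a(c,\phi)$, and Proposition 5.2 and (∗) apply.

(3) Only the two bigons contribute to the component of $A_c$ from $\theta^+$ to $\theta^-$. Modulo 2, their $\alpha$-boundaries add up to the $\alpha$ circle of the tube. So their weights add up to $c\cdot S$. ∎

## 6. Free-stabilization maps

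Let $w\in Y\setminus\mathbf w$ be a colored point. A small sphere about $w$ exhibits $(Y,\mathbf w\cup\{w\})$ as a 0-surgery on $(Y,\mathbf w)\sqcup(S^3,w)$. The corresponding 1- and 3-handle maps are
$$S_w^+\colon C(Y,\mathbf w)\to C(Y,\mathbf w\cup\{w\}),\qquad S_w^-\colon C(Y,\mathbf w\cup\{w\})\to C(Y,\mathbf w).$$
Coordinate balls about $w$ are unique up to isotopy. So these maps are well defined and natural under diffeomorphisms.

**Lemma 6.1.**

1. *$S_w^\pm$ commutes with disjoint handle maps, with $S_{w'}^\pm$ for $w'\ne w$, and with $A_x$ for $x\in\mathrm{Cl}(Y,\mathbf w)$. Also $S_w^-S_w^+\simeq0$.*
2. *Let $e$ and $e'$ be arcs joining $w$ to points of $\mathbf w$ of the same color, and let $e+e'$ be their concatenation. Then*
$$S_w^-A_eS_w^+\simeq\mathrm{id},\qquad S_w^-A_{e'}A_eS_w^+\simeq A_{e+e'}.$$
3. *For such an arc $e$, the map $(S_w^+,A_eS_w^+)\colon C(Y,\mathbf w)^{\oplus2}\to C(Y,\mathbf w\cup\{w\})$ is a homotopy equivalence.*

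*Proof.* Part (1) and the first formula of (2) follow from Proposition 5.5 and (5.2). For the second formula, write $e'e=(e+e')e+U_w$ and use what has just been proved. On the diagram with the tube, the proof of Proposition 5.5(3) shows that $A_eS_w^+$ splits (5.2). This gives (3). ∎

In particular, $S_w^+$ has a left inverse whenever such an arc exists. We use this to cancel handles.

**Lemma 6.2.** *For a canceling 1/2 or 2/3 pair attached inside a ball $D\subset Y\setminus\mathbf w$, the composite $G_Y$ of the two handle maps is homotopic to the identity.*

*Proof.* For the singly pointed 3-sphere, use the genus one triple. Two of its curves meet in $\theta^\pm$, and the third crosses each of them once. A single small triangle shows that the 2-handle map sends $\theta^+$ to the generator in the first case. In the second case, it shows that the generator is sent to $\theta^-$. Hence $G_{S^3}=1$.

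In general, add a basepoint $z\notin D$ to the component containing $D$, with the color of a basepoint there. Let $G'$ be the composite for $(Y,\mathbf w\cup\{z\})$. By Proposition 5.5, $G'S_z^+\simeq S_z^+G_Y$.

By naturality, $G'$ is unchanged if we isotope $D$, avoiding the basepoints, into the $S^3$ summand that contains $z$. Proposition 5.5 now gives
$$G'S_z^+\simeq S_z^+(\mathrm{id}\otimes G_{S^3})=S_z^+.$$
Apply a left inverse of $S_z^+$. ∎

## 7. Constructing the graph TQFT I: path cobordisms

Choose a Kirby decomposition of a path cobordism $(W,P)$. Let $M$ be the level above the 1-handles, let $\mathbf w=M\cap P$, and let $L\subset M$ be the framed link. Write $F^1$ and $F^3$ for the composites of the 1- and 3-handle maps.

The manifold $W$ is obtained from the trace of the surgery on $L$ by attaching 3-handles on both sides. Thus $\mathfrak s\in\mathrm{Spin}^c(W)$ is determined by its restriction to that trace. Also, $\mathrm{Cl}(W,P)$ is the quotient of $\mathrm{Cl}(M,\mathbf w)$ by the classes of the components $K$ of $L$, which are central by (2.2).

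The framed pushoff of $K$ is null-homologous in $M(L)$. Hence $F_LA_K\simeq0$ by Proposition 4.1, and we may define
$$F_{W,P,\mathfrak s}(x)=F^3\,F_{L,\mathfrak s}\,A_x\,F^1\qquad\text{for }x\in\mathrm{Cl}(W,P).\tag{7.1}$$

**Proposition 7.1.** *The map (7.1) is independent of the choices and natural under diffeomorphisms. For a composite of path cobordisms,*
$$F_{W_2,P_2,\mathfrak s_2}(y)\circ F_{W_1,P_1,\mathfrak s_1}(x)\simeq\sum_{\mathfrak s|_{W_i}=\mathfrak s_i}F_{W,P,\mathfrak s}(yx).$$

*Proof.* We check the moves in (K). Isotopies are covered by naturality, exchanges by Proposition 5.5, and slides by (H3).

After slides, a canceling pair lies in a ball that misses the rest of $L$. We choose the chains representing $x$ to miss it too. By (H3), we can split its 2-handle off from $F_L$. The sum has one term, because a $\mathrm{Spin}^c$ structure on the union is determined by its two restrictions. For a 1/2 pair, move $A_x$ past the new 1-handle by Proposition 5.5. In either case, Lemma 6.2 removes the pair.

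Two trivializations near $P$ differ, up to isotopy, by a path of rotations along each arc. Compose the decomposition with a level-preserving diffeomorphism that performs these rotations near $P$. This changes only the identifications of the ends, by diffeomorphisms that act trivially by (H2). So (7.1) is independent of all choices. Naturality follows by transporting the choices.

For the composition law, stack two decompositions, marking the second with primes. The feet of a 1-handle and the belt sphere of a 3-handle are finite sets. By general position they miss each other and all the relevant circles and chains. Likewise, $L'$ and the chains of $y$ miss the belt circles of $L$. Propositions 4.1 and 5.5 therefore give
$$(F^3)'F_{L'}A_y(F^1)'\;F^3F_LA_xF^1\ \simeq\ (F^3)'F^3\;F_{L'}F_L\;A_{yx}\;(F^1)'F^1.$$
Apply (H3) to $F_{L'}F_L$. The $\mathrm{Spin}^c$ structures in the resulting sum are trivial on the 2-spheres of all the 1- and 3-handles, so they extend uniquely over $W$. By the remark on $\mathrm{Spin}^c$ structures in §5.1, these extensions are exactly those that restrict to $\mathfrak s_1$ and $\mathfrak s_2$. ∎

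The sum has a single term if one of the two factors has no 2-handles. Adjoining a product cylinder on a pointed 3-sphere does not change (7.1).

## 8. Constructing the graph TQFT II: puncturing at the vertices

### 8.1. Punctures

Let $W$ be a cobordism from $(Y_0,\mathbf w_0)$ to $(Y_1,\mathbf w_1)$. Let $V\subset W$ be a finite set of colored points that meets every component and has $V\cap Y_i=\mathbf w_i$.

Draw a short directed arc through each $v\in V$. It starts at $v$ if $v\in\mathbf w_0$, and ends at $v$ if $v\in\mathbf w_1$. Remove a small ball at each endpoint that lies in the interior of $W$. Declare the new sphere incoming if the arc starts there, and outgoing if the arc ends there.

The result is a path cobordism $(W_V,P_V)$, unique up to an isotopy of $(W,V)$. The new spheres do not change the complexes of the ends, and $\mathrm{Cl}(W_V,P_V)=\mathrm{Cl}(W,V)$. For $x\in\mathrm{Cl}(W,V)$, put
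$$\langle x\rangle_V=F_{W_V,P_V,\mathfrak s}(x)\colon C(Y_0,\mathbf w_0)\to C(Y_1,\mathbf w_1).$$

Removing an incoming ball from a product cobordism gives the 1-handle cobordism that defines $S^+$. Removing an outgoing ball gives the 3-handle cobordism that defines $S^-$. Suppose that $W=[0,1]\times Y$ and that $V$ projects injectively to $Y$. Slide the incoming spheres down and the outgoing spheres up. Proposition 7.1 gives
$$\langle x\rangle_V\simeq\Big(\prod_{v\in V\setminus\mathbf w_1}S_v^-\Big)\,A_x\,\Big(\prod_{v\in V\setminus\mathbf w_0}S_v^+\Big).\tag{8.1}$$

**Lemma 8.1.** *Let $v\in V$ be an interior point and $V'=V\setminus\{v\}$. Let $e$ and $e'$ be arcs joining $v$ to points of $V'$ of the same color. For $x,y\in\mathrm{Cl}(W,V')$,*
$$\langle x\rangle_V\simeq0,\qquad\langle xey\rangle_V\simeq\langle xy\rangle_{V'},\qquad\langle xe'ey\rangle_V\simeq\langle x(e+e')y\rangle_{V'}.$$

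*Proof.* Choose a Kirby decomposition of $(W_{V'},P_{V'})$ with $v\in M\setminus L$. We obtain $W_V$ by removing two balls from a collar of $M$. By Proposition 7.1,
$$\langle\xi\rangle_V\simeq F^3F_L\,S_v^-A_\xi S_v^+\,F^1$$
for every $\xi\in\mathrm{Cl}(M,\mathbf w\cup\{v\})$. Now apply Lemma 6.1. ∎

### 8.2. Definition of the graph cobordism maps

A *presentation* of a ribbon graph is a subdivision without loops, together with an ordering $e_1,\dots,e_N$ of its edges that induces the given cyclic order at every vertex. To construct one, bisect the edges of a subdivision without loops and list the halves vertex by vertex.

If $V$ is the vertex set of a presentation of $\Gamma$, define
$$F^A_{W,\Gamma,\mathfrak s}=\langle e_N\cdots e_1\rangle_V.\tag{8.2}$$
Define $F^B$ in the same way, using $B_x$ in (7.1).

**Proposition 8.2.** *The map (8.2) is independent of the presentation.*

*Proof.* By the third formula of Lemma 8.1, we may replace an edge by its two halves, listed consecutively. So we may assume that two given presentations have the same subdivision. Bisect every edge once more. Each letter of the word now joins an old vertex to a midpoint, and two letters share at most one end.

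Adjacent letters with no common end commute. Suppose that adjacent letters share a midpoint $m$. Exchanging them adds $U_m$ times a word in which no letter ends at $m$, and this word has value zero by Lemma 8.1. Hence (8.2) depends only on the linear order of the letters at each old vertex.

It remains to rotate the order at an interior vertex $v$. Gather its letters, so that the word is $x\,h_n\cdots h_1\,y$ with $x,y\in\mathrm{Cl}(W,V')$ and $V'=V\setminus\{v\}$.

The rule $\iota(c)=\partial_vc$ extends to an $R$-linear derivation of $\mathrm{Cl}(W,V)$, since it kills both sides of (2.1). We have $[h_n,h_i]=U_v$ for $i<n$, so
$$x\,h_nh_{n-1}\cdots h_1\,y+x\,h_{n-1}\cdots h_1h_n\,y=U_v\,\iota(x\,h_{n-1}\cdots h_1\,y).$$
Every balanced class is a multiple of $h_1$ plus a class with $\partial_v=0$. By (2.1) and (2.2), every element of $\mathrm{Cl}(W,V)$ therefore has the form $\xi+\eta h_1$, with $\xi$ and $\eta$ coming from $\mathrm{Cl}(W,V')$. Its image under $\iota$ is $\eta$, and $\langle\eta\rangle_V\simeq0$ by Lemma 8.1. So the two words have the same value. ∎

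*Proof of Theorem A.* The maps are well defined and natural by Propositions 7.1 and 8.2. Under a generic homotopy of $\Gamma$, the vertices stay distinct, so their motion extends to an ambient isotopy. The edges enter (8.2) only through their classes in $H_1(W,V)$. Hence the maps are unchanged. The comparison with [Zem26] is made in §10.3. ∎

## 9. The composition law

*Proof of Theorem C.* Choose presentations of $\Gamma_1$ and $\Gamma_2$, with vertex sets $V_i$ and words $x_i$. The common basepoints are bivalent in $\Gamma$. So $x_2x_1$ is the word of a presentation of $\Gamma$ with vertex set $V=V_1\cup V_2$.

At a common basepoint, the short arc in $(W_1)_{V_1}$ comes from an incoming sphere, and the short arc in $(W_2)_{V_2}$ goes to an outgoing sphere. Together they form the arc of an interior vertex. Hence $(W_V,P_V)$ is the composite of the two punctured cobordisms, after cylinders on pointed 3-spheres are adjoined to each. Apply Proposition 7.1. ∎

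## 10. Basepoint moving maps and the normalization axiom

### 10.1. Moving a basepoint

Fix $w\in\mathbf w$. Choose an auxiliary basepoint $z$ of the same color, away from all paths under discussion, and an arc $e$ from $z$ to $w$.

Each map considered below is defined with or without $z$, and commutes with $S_z^+$. Since $S_z^+$ has a left inverse, it suffices to compare such maps with $z$ present. By Lemma 6.1(3), *it then suffices to compare their composites with $S_w^+$ and with $A_eS_w^+$.*

**Proposition 10.1.** *The diffeomorphism that moves $w$ along a path $\lambda$ to a point $w'\notin\mathbf w$ induces $\lambda_*\simeq S_w^-A_\lambda S_{w'}^+$.*

*Proof.* The diffeomorphism carries the class $e$ to $e+\lambda$. Once $w$ is forgotten, it is isotopic to the identity relative to the remaining basepoints. Naturality gives
$$\lambda_*S_w^+\simeq S_{w'}^+,\qquad\lambda_*A_eS_w^+\simeq A_{e+\lambda}S_{w'}^+.$$
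Lemma 6.1 gives the same values:
$$S_w^-A_\lambda S_{w'}^+\,S_w^+\simeq(S_w^-A_\lambda S_w^+)\,S_{w'}^+\simeq S_{w'}^+,$$
$$S_w^-A_\lambda S_{w'}^+\,A_eS_w^+\simeq(S_w^-A_\lambda A_eS_w^+)\,S_{w'}^+\simeq A_{e+\lambda}S_{w'}^+.\qquad∎$$

### 10.2. The normalization axiom

*Proof of Theorem B.* We show that every path cobordism satisfies
$$F^A_{W,P,\mathfrak s}\simeq F_{W,P,\mathfrak s}(1)=F^3F_{L,\mathfrak s}F^1.\tag{10.1}$$

First take a product cobordism whose arcs project to short disjoint paths. By (8.1), Lemma 6.1(1) and Proposition 10.1, the left side is the map that moves the basepoints along these paths. So is the right side.

Write a general $(W,P)$ as such a product, followed by a path cobordism $(W',P')$. In $W_V$, where $V=\mathbf w_0\cup\mathbf w_1$, drag the incoming spheres down along $P'$ into the product. This exhibits $(W_V,P_V)$ as the punctured product followed by $(W',P')$, with the edge classes lying in the first factor. Proposition 7.1 now gives (10.1).

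The same argument applies to $F^B$, so $F^A\simeq F^B$. A mapping cylinder has no handles, and (10.1) is $f_*$.

For a single path, (10.1) is the formula of [OS06, §4]. The 1- and 3-handle maps there are given by the formulas of (5.2), on the connected sum of $\mathcal H$ with a genus one diagram along a long neck. That diagram is $\widehat{\mathcal H}$ with both feet in a small disc. Their almost complex structures and ours both pinch to $J$ as the disc shrinks. The maps therefore agree by Lemma 5.3 and (∗). ∎

### 10.3. Comparison with Zemke's construction

We now finish the proof of Theorem A. The maps $A_c$, $B_c$ and $F_L$ are the same as in [Zem26]. The 1-handle, 3-handle and free-stabilization maps there use our formulas, for structures that pinch to $J$. They agree with ours by Lemma 5.3.

Suppose that every component of $W$ meets both ends. Zemke homotopes $\Gamma$ so that it is vertical outside a collar of the middle level, and cuts this collar into elementary pieces. To each piece he assigns the expression (8.1) for the word of a presentation. He then composes these with the handle maps. By (8.1) and (10.1), each factor is our map for the corresponding graph cobordism. By Theorem C and homotopy invariance, the composite is (8.2).

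For other $W$, he first removes balls and joins each new sphere to $\Gamma$ by an edge. Fill such a sphere back in, and regard the end of its edge as an interior vertex. This changes neither $(W_V,P_V)$ nor the word. The second formula of Lemma 8.1 then deletes the extra edge. So the constructions agree in this case too. ∎

### 10.4. The $\pi_1$-action

*Proof of Theorem D.* By §4, $\Phi_w$ commutes with $S_z^+$ and $A_\gamma$. Also $\Phi_wS_w^+\simeq0$, because the differential on the domain of $S_w^+$ does not involve the variable of $w$. Differentiating the first equation of (4.2) gives $[\Phi_w,A_e]\simeq\mathrm{id}$. Hence $\Phi_wA_eS_w^+\simeq S_w^+$.

It follows that the composites of $\mathrm{id}+\Phi_wA_\gamma$ with $S_w^+$ and $A_eS_w^+$ are $S_w^+$ and $A_{e+\gamma}S_w^+$. By naturality, those of $\gamma_*$ are the same. The formula follows from §10.1.

For the broken strand, first move its outgoing end along a short path $\lambda$ to $w'$. Delete its two interior ends by Lemma 8.1. By (8.1) and Proposition 10.1, the resulting map is $S_w^-S_{w'}^+$. Its composites with $S_w^+$ and $A_eS_w^+$ are $0$ and $S_{w'}^+$, and so are those of $\lambda_*\Phi_w$. Moving $w'$ back shows that the broken strand induces $\Phi_w$. ∎
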